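\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title{Fractal pinwheel tiles with almost any number of pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bandt, Mekhontsev and Tetenov described a disk-like reptile with five pieces, fractal boundary and irrational rotations between neighbors. It has remained an isolated example. We show that such tiles exist with $m$ pieces for all $m$ in a set of density one, and with every acute irrational angle which has a rational cosine. In both statements the boundary dimension can be made to approach any number between 1 and 2. All our tiles are of finite type and use no reflections. An explicit example has 19 pieces.
\end{abstract}

\section{Reptiles with irrational rotations}
We identify the plane with $\mathbb C.$ A compact set $A$ with interior points is a \emph{reptile} with $m\ge 2$ pieces if
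\begin{equation}\label{rep}
g(A)=h_1(A)\cup\dots\cup h_m(A)
\end{equation}
for a similarity $g$ and isometries $h_i$ such that the $h_i(A)$ have disjoint interiors. We call it \emph{direct} if $g$ and all $h_i$ preserve orientation. Put $f_i=g^{-1}h_i$ and $f_{\bf i}=f_{i_1}\cdots f_{i_n}.$ If two different pieces $f_{\bf i}(A), f_{\bf j}(A)$ of the same level $n$ meet, then $f_{\bf i}^{-1}f_{\bf j}$ is a \emph{neighbor map.} It is an \emph{edge neighbor map} if they share an arc. The reptile has \emph{finite type} if the set of neighbor maps is finite.

By a \emph{fractal pinwheel} we mean a reptile with the following properties.
\begin{itemize}
\item It is homeomorphic to a disk and has finite type.
\item All subarcs of its boundary have the same Hausdorff dimension, which is greater than 1.
\item Some edge neighbor map is a rotation by an irrational multiple of $\pi.$
\end{itemize}

The last property leads to statistical circular symmetry, that is, to uniformly distributed orientations of the tiles \cite{F}. The classical example of this symmetry is the triangle of Conway and Radin \cite{R}. Further polygonal examples are given in \cite{Sa,F}, and a fractal version with 13 prototiles in \cite{FW}. For a triangular reptile, $m$ must be a square, three times a square, or a sum of two squares \cite{SWW}. These numbers have density zero.

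The main theorem of Bandt, Mekhontsev and Tetenov \cite{BMT} shows that a fractal pinwheel exists, and determines its neighbors. Their tile, drawn earlier by Ventrella \cite{V}, has five pieces and boundary dimension $\log(1+\sqrt2)/\log\sqrt5\approx 1.1.$ It has two subdivisions, and both use reflections. They found no other example among $10^9$ parameter sets. Bandt and Mekhontsev \cite{BM} later obtained many carpets with irrational rotations from quadratic fields, but regarded the tile as exceptional. We know of no second fractal pinwheel in the literature.

Here we prove that \emph{direct fractal pinwheels exist for almost every number of pieces, for every acute irrational angle with rational cosine, and with boundary dimensions dense in $[1,2].$} The precise statement is Theorem \ref{main}. We do not prove that all sufficiently large $m$ occur. That the cosine has to be rational is shown under an algebraic hypothesis on the maps, in Proposition \ref{conv}, but not in general.

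In Section 2 we turn certain polygonal dissections into fractal reptiles. Redrawing edges by iteration is a familiar method, see Dekking \cite{De}, Kenyon \cite{K}, and Frank, Webster and Whittaker \cite{FWW}. Replacing all unit edges of a polygon by one curve is also used in \cite{SMKG}. In Section 3 we construct the dissections. The basic move is the flip of a rhombus in a triangular lattice, which Gottschau, Haverkort and Matzke \cite{GHM} applied to reptilings of triangles. Section 4 shows that the resulting numbers $m$ have density one. It follows the second moment strategy of Hanson and Vaughan \cite{HV}, Diao \cite{Di}, and Green and Soundararajan \cite{GS} for covering integers by binary quadratic forms. Their theorems do not apply to our thin family of discriminants $1-4k^2,$ so we give a complete proof.

\section{Definition and geometry of the fractal tiles}
Fix integers $k\ge2$ and $0<l<2k$ with $l\ne k.$ Define the acute angle $\theta$ by $\cos\theta=l/(2k),$ and let $u=e^{i\theta}.$ Then
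\begin{equation}\label{u}
k(u+\bar u)=l\,,\qquad ku^2=lu-k\,.
\end{equation}
Since $u+\bar u$ is rational and not an integer, $u$ is not a root of unity.

Let $\Delta$ be the triangle with vertices $0,l,ku.$ Its sides are $l,k,k$ and its angles $\theta,\theta,\pi-2\theta.$ We cut its boundary into $2k+l$ unit segments, called \emph{edges,} whose endpoints are called \emph{nodes.} From now on a \emph{triangle} is an image $h(\Delta)$ under an orientation-preserving isometry. It determines $h,$ because $\Delta$ is not equilateral. A \emph{unit tiling} is a tiling of the plane by triangles in which every edge is an edge of two triangles. An example is the lattice tiling $\mathcal L$ by translates of $\Delta$ and $-\Delta$ with vertex set
\[ \Lambda=\mathbb Z\,l+\mathbb Z\,ku=\mathbb Z\,l+\mathbb Z\,k\bar u\,. \]

Put $\rho=\min(\sin\theta,\sin2\theta).$ Since $l^2(4k^2-l^2)\ge4k^2-1,$ we have $\rho>1/(2k).$ In a unit tiling,
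\begin{equation}\label{sep}
\mbox{two different edges meet in a single common node, or have distance at least }\rho.
\end{equation}
Indeed, let $v$ be a node. Crossing the edges which end at $v,$ we pass through a cycle of triangles around $v.$ In each of them, the edges not ending at $v$ have distance at least $\rho$ from $v.$ So the open disk of radius $\rho$ around $v$ meets only edges which end at $v.$ As edges cannot cross, the distance between two of them is attained at a node, and \eqref{sep} follows.

A \emph{generator} is a simple polygonal arc $S$ from $0$ to a number $g\in\mathbb C,$ made of $\lambda$ unit segments and invariant under $z\mapsto g-z.$ We also write $g$ for multiplication by $g.$ To a unit segment $e$ with endpoints $a,b$ we assign the arc
\[ S_e=ga+(b-a)S \]
from $ga$ to $gb.$ By the symmetry of $S,$ it does not depend on the order of $a$ and $b.$ We need two conditions.
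\begin{enumerate}
\item[(G1)] The arcs $S_e$ for the edges $e$ of $\Delta$ form a simple closed curve. The polygon $P$ which it bounds is tiled by triangles $h_1(\Delta),\dots,h_m(\Delta),$ and each of their edges is either an edge of two of them or one of the unit segments of $\partial P.$
\item[(G2)] $S$ lies within distance $\beta$ of the segment from $0$ to $g,$ where $2\beta<\rho\,(|g|-1).$
\end{enumerate}

\begin{Proposition}[From a generator to a reptile]\label{gen}\hfill\\
Assume (G1) and (G2), and let $A$ be the compact non-empty solution of \eqref{rep}.
\begin{enumerate}
\item[a)] $A$ is a direct reptile with $m=|g|^2$ pieces, homeomorphic to a disk.
\item[b)] $A$ has finite type. If $h_i(\Delta)$ and $h_j(\Delta)$ share an edge, then $h_i^{-1}h_j$ is an edge neighbor map.
\item[c)] Every subarc of $\partial A$ has Hausdorff dimension $\log\lambda/\log|g|.$
\end{enumerate}
\end{Proposition}

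{\it Proof. }By symmetry, the loop formed by $S_e$ and its chord $ge$ has signed area zero. Hence $\partial P$ inherits the positive orientation from $\partial\Delta,$ and $P$ has the area of $g\Delta.$ Thus $m=|g|^2.$

First we inflate a unit tiling $\mathcal T.$ For $h(\Delta)\in\mathcal T,$ the polygon $P_h=ghg^{-1}(P)$ is bounded by the arcs $S_e$ for the edges of $h(\Delta).$ The winding numbers of $\partial P_h$ and of $\partial\, gh(\Delta)$ differ by those of the loops just mentioned. In the sum over $\mathcal T,$ which is locally finite, each loop occurs twice with opposite orientations. So almost every point lies in exactly one $P_h,$ and the $P_h$ tile the plane. Subdividing them by (G1), we get a unit tiling $\mathcal T^{(1)}$ with triangles $ghf_i(\Delta).$ Repetition gives unit tilings $\mathcal T^{(n)}.$

Take a homeomorphism from $\Delta$ onto $P$ which maps each edge $e$ onto $S_e$ with constant speed. Its copies agree on common edges of $\mathcal T$ and define a continuous map $\Phi_1:\mathbb C\to\mathbb C.$ This map is open. For if $z$ lies on an edge, the triangles containing $z$ form a closed cycle of sectors at $z.$ Their images form a closed cycle of positively oriented sectors at $\Phi_1(z),$ which covers a neighborhood of that point. Since $\Phi_1$ is open and almost every point has only one preimage, $\Phi_1$ is injective. Let $\Phi_n$ be the corresponding map for $\mathcal T^{(n-1)}.$

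Now we pass to the limit. Let $X$ be the union of the edges of $\mathcal T.$ As $\Phi_n(z)-gz$ is bounded uniformly in $n,$ the maps $g^{-n}\Phi_n\cdots\Phi_1$ converge uniformly on $X$ to a continuous map $\Psi.$ The image of an edge $e$ with endpoints $a,b$ has the form $E_e=a+(b-a)E,$ where the curve $E$ depends only on $S,$ and $gE$ is the union of the $E_e$ over the unit segments $e$ of $S.$ By (G2), the distance of any point of $E_e$ from $e$ is at most
\[ \beta\,(|g|^{-1}+|g|^{-2}+\dots)<\rho/2\,. \]
Divide each edge of $\mathcal T$ into $\lambda^n$ equal parts. For large $n,$ two given points $z\ne z'$ of $X$ lie in disjoint parts. The injective map $\Phi_n\cdots\Phi_1$ sends these parts to disjoint edges $e,e'$ of $\mathcal T^{(n)}.$ By \eqref{sep}, the curves $E_e$ and $E_{e'}$ are disjoint. They contain $g^n\Psi(z)$ and $g^n\Psi(z'),$ so $\Psi$ is injective.

Taking $\mathcal T=\mathcal L,$ we see that $J=\Psi(\partial\Delta)$ is a closed Jordan curve. Let $A$ be the closed disk bounded by $J.$ For any unit tiling $\mathcal T,$ repeat the winding number argument with the loops formed by $E_e$ and $e.$ It shows that the winding numbers of the curves $h(J),$ $h(\Delta)\in\mathcal T,$ add up to 1 outside the closed nowhere dense set $\Psi(X).$ They all have the same sign, so the disks $h(A)$ have disjoint interiors. Since $\Psi$ is injective, any two different triangles of $\mathcal T$ satisfy
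\begin{equation}\label{meet}
h(A)\cap h'(A)=\Psi\big(h(\Delta)\cap h'(\Delta)\big)\,.
\end{equation}
In the sum of the oriented curves $h_1(J),\dots,h_m(J),$ the arcs for inner edges of $P$ cancel and $gJ$ remains. Hence $A$ solves \eqref{rep}. The solution is unique \cite{Fal}, and a) is proved.

The triangles $g^nf_{\bf i}(\Delta)$ for the words of length $n$ are different members of $\mathcal L^{(n)}.$ By \eqref{meet} and \eqref{sep}, a neighbor map therefore sends $\Delta$ to a triangle which shares a node with $\Delta$ in some unit tiling. A triangle can be attached to a given edge in only finitely many ways, and the number of triangles at a node is bounded. So there are finitely many neighbor maps. The rest of b) follows from \eqref{meet}.

The arc $E$ consists of $\lambda^n$ copies of itself with ratio $|g|^{-n},$ which belong to different edges of $g^{-n}\mathcal L^{(n)}.$ A disk of radius $|g|^{-n}$ meets a bounded number of them. Giving each copy the mass $\lambda^{-n},$ we get $\dim E=\log\lambda/\log|g|$ from the mass distribution principle \cite{Fal}. Every subarc of $J$ contains a similar copy of $E.$ This proves c). \hfill$\Box$\medskip

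The circular symmetry is easy to see for these tiles. Let $u_i$ be the rotation factor of $h_i,$ and suppose that some $u_i/u_j$ is not a root of unity. For $q\ne0,$ the $q$th Fourier coefficient of the distribution of orientations on level $n$ has modulus $|\frac1m\sum_i u_i^q|^n,$ which tends to zero.

\begin{Proposition}[A fractal pinwheel with 19 pieces]\label{ex}\hfill\\
Let $k=2,$ $l=1,$ so that $u=(1+i\sqrt{15})/4.$ The generator with vertices $0,\ 2u,\ 1+2u,\ 1+4u$ defines a direct fractal pinwheel with 19 pieces and boundary dimension $\log25/\log19.$
\end{Proposition}

{\it Proof. }We have $g=1+4u,$ $|g|^2=19$ and $\lambda=5.$ Condition (G2) holds with $\beta=\sqrt{15/76}$ and $\rho=\sqrt{15}/8.$ Write $(p,q)$ for $p+qu.$ By \eqref{u}, $2u^2=(-2,1)$ and $\bar u=(\frac12,-1).$ Thus $P$ is the simple polygon with vertices
\begin{gather*}
(0,0),\ (0,2),\ (1,2),\ (1,4),\ (-1,4),\ (-\tfrac32,5),\ (-\tfrac{11}2,5),\\
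(-6,6),\ (-8,6),\ (-6,5),\ (-6,4),\ (-2,2),\ (-2,1).
\end{gather*}
It consists of the following parts.
\begin{itemize}
\item The pentagon $(0,0),(0,4),(-6,4),(-2,2),(-2,1),$ made of 11 triangles of $u\mathcal L.$
\item The parallelogram $0\le p\le1,\ 2\le q\le4,$ made of two triangles of $\mathcal L.$
\item The parallelogram $(-5,4),(-1,4),(-\frac32,5),(-\frac{11}2,5),$ made of four triangles of a translate of $\bar u\mathcal L.$
\item The triangles $(-6,4),(-5,4),(-6,6)$ and $(-6,5),(-6,6),(-8,6).$
\end{itemize}
The nodes agree along all common sides, so (G1) holds. The triangles $2u+\Delta$ and $2u+u\Delta$ belong to the dissection, share an edge, and differ by a rotation by $\theta.$ Now apply Proposition \ref{gen}. \hfill$\Box$

\section{The family of fractal pinwheels}

\begin{Theorem}[Angles, numbers of pieces and boundary dimensions]\label{main}\hfill
\begin{enumerate}
\item[a)] Let $\theta\ne\pi/3$ be an acute angle with rational cosine. There are direct fractal pinwheels which have a rotation by $\theta$ as an edge neighbor map. Their boundary dimensions are dense in $[1,2].$
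\item[b)] There is a set $M\subset\mathbb N$ of natural density one such that for every $m\in M$ there is a direct fractal pinwheel with $m$ pieces.
\item[c)] For every $m\in M$ and $\delta\in[1,2],$ the tile in b) can be chosen with boundary dimension $\delta+O(\log\log m/\log m).$ The implied constant is absolute.
\end{enumerate}
\end{Theorem}

All these tiles come from one construction. We keep the notation $k,l,\theta,u$ of Section 2.

\begin{Proposition}[Construction of generators]\label{con}\hfill\\
Let $x\ge10^4k^6$ and $0\le y\le x$ be integers, and let $\delta\in[1,2].$ There is a direct fractal pinwheel with expansion $g=l(lx+kyu)$ and
\[ m=l^2(l^2x^2+l^2xy+k^2y^2) \]
pieces which has a rotation by $\theta$ as an edge neighbor map. Its boundary dimension is $\delta+O(\log k/\log x),$ with an absolute implied constant.
\end{Proposition}

{\it Proof. }Write $[\xi,\eta]=l(l\xi+k\eta u),$ so that $g=[x,y]$ and $l^2x\le|g|\le6k^2x.$ The points with integer coordinates are the vertices of the enlarged tiling $l\mathcal L.$ The sides of its tiles will be called \emph{steps.} They are translates of $[1,0],[0,1],[1,-1],$ with directions $1,u,\bar u$ and lengths $l^2,kl,kl.$ Put
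\[ r=\frac1{2k}\,,\qquad n_0=64k^4,\qquad s=\max\Big(2,\Big\lfloor\frac{x^{\delta-1}}{200k^2}\Big\rfloor\Big)\le\frac{x}{200k^2}\,. \]

The generator will be a staircase with straight ends and with teeth of depth $s.$ For integers $0\le i<(x-1)/2$ let
\[ \eta_i=\begin{cases}0&\mbox{if } i<n_0,\\ \lfloor iy/x\rfloor-s&\mbox{if $i$ is odd and } x/4\le i\le x/3,\\ \lfloor iy/x\rfloor&\mbox{otherwise.}\end{cases} \]
Take the steps from $[i,\eta_i]$ to $[i+1,\eta_i]$ and their images under $z\mapsto g-z.$ If $x$ is odd, add the step with midpoint $g/2.$ It is parallel to $[1,0]$ for even $y$ and to $[1,-1]$ for odd $y.$ Now each strip $i\le\xi\le i+1$ with $0\le i<x$ is crossed by exactly one step. Join consecutive steps along the lines $\xi=i.$ The result is a simple symmetric arc $S$ from $0$ to $g.$

The first half of $S$ has at least $x/25$ teeth, and each contributes at least $s$ steps. Altogether $S$ has at most $x+y+1+sx\le3sx$ steps. Hence $sx/25\le\lambda\le12k^2sx,$ and
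\[ \log\lambda/\log|g|=\delta+O(\log k/\log x)\,. \]
This quotient exceeds 1 because $S$ is not straight.

A point $[\xi,\eta]$ of $S$ satisfies $|\eta-\xi y/x|\le n_0+s.$ Its distance from $(\xi/x)g$ is therefore at most
\begin{equation}\label{beta}
\beta=kl(n_0+s)<r|g|/40\,.
\end{equation}
Since $r<\rho,$ this proves (G2).

Next we separate the arcs of $\partial P.$ Let $e\ne e'$ be edges of $\Delta,$ and let $z\in S_e,$ $z'\in S_{e'}.$ If $e$ and $e'$ are disjoint, then $|z-z'|\ge r|g|-2\beta\ge r|g|/5.$ If they have a common node $v,$ we claim that
\begin{equation}\label{gap}
|z-z'|\ge\min\big(\,r|g|/5\,,\ r^2|z-gv|/2\,\big)\,.
\end{equation}
After an isometry we have $gv=0,$ $S_e=S$ and $S_{e'}=cS,$ where $|c|=1$ and $\arg c$ is $\pm\theta,$ $\pm(\pi-2\theta)$ or $\pi.$ Thus $|t-ct'|\ge r\max(t,t')$ for all $t,t'\ge0.$ Write $z'=cz''$ with $z''\in S.$ If one of $z,z''$ has $\xi\ge x/4,$ then \eqref{beta} gives $|z-z'|\ge r|g|/4-2\beta\ge r|g|/5.$ Otherwise both points lie on the initial part of $S,$ which moves only in the directions $1$ and $u.$ There the distance from $0$ grows at a rate of at least $\cos\theta\ge r$ with respect to arc length. So $r|z-z''|\le\big||z|-|z''|\big|\le|z-z'|,$ and
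\[ r|z|\le|z-cz|\le|z-z'|+|z''-z|\le2|z-z'|/r\,. \]
This proves \eqref{gap}. In particular, the arcs $S_e$ form a simple closed curve.

Call a step of $S_e$ \emph{oblique} if it is not parallel to $e.$ An oblique step has distance at least $n_0$ from both ends of $S_e.$ By the estimates above, its distance from every other arc $S_{e'}$ is at least
\begin{equation}\label{room}
r^2n_0/2=8k^2>4kl\,.
\end{equation}

Now we dissect $P.$ The three sides of $\Delta$ give three parts of $\partial P$: an arc $\Gamma_0$ from $0$ to $lg,$ an arc $\Gamma_+$ from $0$ to $kug,$ and an arc $\Gamma_-$ from $lg$ to $kug.$ They run along lines of the tilings
\[ \mathcal L\,,\qquad \mathcal L_+=u\mathcal L\,,\qquad \mathcal L_-=lg+\bar u\mathcal L\,, \]
respectively. Let $G_+$ be the grid of rhombi spanned by $kl$ and $klu$ with a vertex at $0.$ Let $G_-$ be the grid of rhombi spanned by $kl$ and $kl\bar u$ with a vertex at $lg\in\Lambda.$ By \eqref{u} we have $u\Lambda=\mathbb Zk+\mathbb Zlu$ and $\bar u\Lambda=\mathbb Zk+\mathbb Zl\bar u.$ Hence each rhombus of $G_\pm$ is a union of triangles of $\mathcal L,$ and also a union of triangles of $\mathcal L_\pm.$ Both dissections cut its sides into the same unit segments.

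The horizontal steps of $S$ lie on lines $\mathbb R+jklu$ with $j\in\mathbb Z.$ So the non-oblique steps of $\Gamma_+$ lie on lines $\mathbb Ru+jklu^2=\mathbb Ru-jkl,$ and those of $\Gamma_-$ on lines $lg+\mathbb R\bar u+jkl.$ These are lines of $G_+$ and $G_-,$ respectively. Mark each rhombus of $G_\pm$ whose interior meets $\Gamma_\pm.$ It must then meet an oblique step of $\Gamma_\pm,$ and its diameter is less than $2kl.$ By \eqref{room}, a marked rhombus of $G_\pm$ is disjoint from $\Gamma_0,$ from $\Gamma_\mp,$ and from all marked rhombi of $G_\mp.$

Start with $\mathcal L,$ and replace it by $\mathcal L_\pm$ inside the marked rhombi of $G_\pm.$ We obtain a unit tiling whose edges cover $\Gamma_0,\Gamma_+$ and $\Gamma_-.$ Since $\partial P$ starts at the node $0,$ all its unit segments are edges of this tiling. The triangles inside $P$ give (G1).

It remains to find the rotation. The triangles of $P$ along $\Gamma_0$ were not changed. On the other hand, $\Gamma_+$ has a step of direction $u^2,$ so $P$ contains a triangle from a marked rhombus of $G_+.$ As the interior of $P$ is connected, some triangle of the second kind shares an edge with an unchanged triangle of $P.$ Their rotation factors have quotient $u$ or $-u.$ The positively oriented sides of $\Delta$ have directions $1,-\bar u,-u,$ so for any two triangles with a common edge this quotient is $-1,$ $u^{\pm1}$ or $-u^{\pm2}.$ In our case it must be $u.$ Proposition \ref{gen} completes the proof. \hfill$\Box$\medskip

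{\it First part of the proof of Theorem \ref{main}. }For a), write $\cos\theta=l/(2k)$ with $k\ge2,$ take $y=0,$ and let $x\to\infty$ in Proposition \ref{con}. For b) and c) we take $l=1.$ Let $M$ be the set of all numbers
\begin{equation}\label{M}
m=x^2+xy+k^2y^2\quad\mbox{with}\quad 2\le k\le(\log2m)^8,\quad x\ge10^4k^6,\quad 0\le y\le x\,.
\end{equation}
Here $m\le x^3,$ so Proposition \ref{con} provides the required tiles for all $m\in M.$ That $M$ has density one is proved in Section 4.\medskip

The next statement indicates why rational cosines appear. Its proof adapts the Lipschitz argument of Thurston \cite{T}, see also \cite{KS}.

\begin{Proposition}[A restriction on the angles]\label{conv}\hfill\\
Let $A$ be a direct disk-like reptile of finite type, with $f_i(z)=v_iz+b_i.$ Let $\mathbb F$ be the field generated by the quotients $v_i/v_j.$
\begin{enumerate}
\item[a)] An embedding $\sigma:\mathbb F\to\mathbb C$ with $|\sigma(v_i/v_j)|=1$ for all $i,j$ is the identity or complex conjugation.
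\item[b)] If $\mathbb F$ lies in a CM field, for instance a cyclotomic field, then the angles of all neighbor maps have rational cosine.
\end{enumerate}
\end{Proposition}

{\it Proof. }Extend $\sigma$ to an automorphism of $\mathbb C.$ The number $t=|\sigma(v_i)|$ does not depend on $i,$ and $\sigma(v_i)\sigma(\bar v_i)=1/m.$ Replacing $\sigma$ by $z\mapsto\sigma(\bar z)$ if necessary, we can assume $t\le m^{-1/2}.$ The maps $f_i'(z)=\sigma(v_i)z+\sigma(b_i)$ then have an attractor $A'.$ If two pieces of $A$ of level $n$ meet, finite type implies that the corresponding pieces of $A'$ have a union of diameter $O(t^n).$ So there is a well-defined map $\Phi:A\to A'$ which preserves addresses, and $\Phi f_i=f_i'\Phi.$

A segment in $A$ of length at most $m^{-n/2}$ meets a bounded number of pieces of level $n.$ Hence $\Phi$ is Lipschitz on each round disk in $A.$ Such a disk contains a piece, so $\Phi$ is Lipschitz on $A.$ It is not constant, since it agrees with $\sigma$ on the fixed points of the $f_i.$ By Rademacher's theorem, $\Phi$ has a real derivative $B\ne0$ at some interior point. For the pieces $f_{\bf i}(A)$ of level $n$ containing this point, and uniformly in $p,q\in A,$ we get
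\[ \sigma(v_{\bf i})\,(\Phi(p)-\Phi(q))=B\big(v_{\bf i}(p-q)\big)+o(m^{-n/2})\,,\qquad v_{\bf i}=v_{i_1}\cdots v_{i_n}. \]
This forces $t=m^{-1/2}$ and shows that $\Phi$ is a uniform limit of real affine maps. Thus $\Phi(z)=az+b\bar z+c$ with $(a,b)\ne(0,0).$ From $\Phi f_i=f_i'\Phi$ we get $av_i=a\sigma(v_i)$ and $b\bar v_i=b\sigma(v_i)$ for all $i,$ which proves a).

In a CM field every embedding commutes with complex conjugation, so a) applies to all embeddings of $\mathbb F.$ Hence $\mathbb F$ is $\mathbb Q$ or imaginary quadratic, and b) follows. \hfill$\Box$

\section{The number of pieces}
Let $Q_k(x,y)=x^2+xy+k^2y^2,$ and let $r_k(m)$ be the number of integer solutions of $Q_k(x,y)=m.$ We write $D=4k^2-1$ and $D'=4k'^2-1.$ The ellipse $Q_k\le1$ has area $c_k=2\pi/\sqrt D.$ Let $\chi_k=\big(\frac{-D}{\cdot}\big)$ be the Kronecker symbol, $\tau$ the divisor function, $\varphi$ Euler's function, and $e(t)=e^{2\pi it}.$

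Throughout, $N$ is large and $K=(\log N)^4.$ Fix a smooth function $\omega\ge0$ with support in $[\frac14,2]$ such that $\omega\ge1$ on $[\frac12,1].$ For a function $f$ on the integers we use the average
\[ \langle f\rangle=\frac1{N\int\omega}\,\sum_mf(m)\,\omega(m/N)\,. \]
We shall show that a sum of functions $r_k$ with $K<k\le K^2$ is close in mean square to a positive periodic function.

\begin{Proposition}[Correlation of two forms]\label{corr}\hfill\\
Let $k,k'\le K^2$ be even positive integers such that $D$ and $D'$ are squarefree.
\begin{enumerate}
\item[a)] $\langle r_k^2\rangle\ll c_k+\tau(D)(\log N)^2/D\,.$
\item[b)] If $k\ne k'$ and $\chi=\chi_k\chi_{k'},$ then
\[ \langle r_kr_{k'}\rangle\le c_kc_{k'}\,\tau(\gcd(D,D'))\,\frac{L(1,\chi)}{L(2,\chi)}+O(N^{-1/9})\,. \]
\end{enumerate}
\end{Proposition}

{\it Proof. }a) Since $4Q_k=(2x+y)^2+Dy^2,$ we count solutions of $X^2+Dy^2=X'^2+Dy'^2\le8N.$ There are $O(c_kN)$ solutions with $y=\pm y'.$ For the others we can write $D=D_1D_2,$ $|X-X'|=D_1n_1,$ $|X+X'|=D_2n_2,$ $|y-y'|=n_3$ and $|y+y'|=n_4.$ Then $n_1n_2=n_3n_4$ and $1\le n_i\le B_i,$ with bounds $B_i\ll\sqrt N$ whose product is $O(N^2/D^2).$ Each solution has the form $(n_1,n_2,n_3,n_4)=(st,s't',st',s't).$ For given $t,t'$ we have $s^2\le B_1B_3/(tt')$ and $s'^2\le B_2B_4/(tt'),$ which leaves $O(N/(Dtt'))$ choices. Summing over $t,t'$ and $D_1$ gives a).

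b) We write $X\lesssim Y$ if $X=O_\varepsilon(N^\varepsilon Y)$ for every $\varepsilon>0.$ Thus any fixed power of $K$ is $\lesssim1.$ The unimodular change of variables from $(x,y,x',y')$ to $(a,b,v),$ given by
\[ z=x-x',\quad a=2z+y-y',\quad b=x+k^2(a+2y'-4z),\quad v=(y',z), \]
yields
\[ Q_k(x,y)-Q_{k'}(x',y')=ab+F(v)\,,\qquad F(v)=Dz(z-y')+(k^2-k'^2)y'^2. \]
The discriminant of $F$ is $DD',$ which is not a square. So $F(v)\ne0$ for integer vectors $v\ne0,$ and $\chi$ is not principal.

We have to sum $\Omega(a,b,v)=\omega\big((Q_k+Q_{k'})/(2N)\big)$ over the integer solutions of $ab+F(v)=0.$ On the support of $\Omega$ all variables are $\lesssim\sqrt N,$ and derivatives of $\Omega$ of order $j$ are $\lesssim N^{-j/2}.$ For real $a\ne0$ put
\[ \Omega_a(v)=\Omega(a,-F(v)/a,v)\,,\qquad\psi(a)=\frac1{|a|}\int\Omega_a(v)\,dv\,. \]
By the chain rule, derivatives of $\Omega_a(v)$ of order $j$ with respect to $v$ and $a$ are $\lesssim|a|^{-j}.$ Hence
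\begin{equation}\label{der}
\psi(a)\lesssim N/|a|\,,\qquad\psi'(a)\lesssim N/a^2,\qquad\widehat\Omega_a(h/|a|)\lesssim N|h|^{-4}\quad(h\ne0).
\end{equation}
The form $Q_k-Q_{k'}$ has no critical point in the support of $\Omega.$ Integrating in the new and in the old variables, we find
\begin{equation}\label{int}
\int\psi(a)\,da=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_{|Q_k-Q_{k'}|<\varepsilon}\Omega\ =\ c_kc_{k'}N\int\omega\,.
\end{equation}

First we discard $|a|\le a_0=N^{1/4}.$ For given $y',$ the numbers $z$ with $|F(v)|\le Y$ form at most two intervals of length $O(\sqrt Y).$ Since $F(v)=-ab\lesssim|a|\sqrt N,$ this gives $\psi(a)\lesssim N^{3/4}|a|^{-1/2}.$ So the range $|a|\le a_0$ contributes $\lesssim N^{7/8}$ to \eqref{int}. For the same reason, only $\lesssim N^{7/8}$ integer vectors $v$ occur in this range. Each $v\ne0$ admits $\lesssim1$ pairs $(a,b)$ by the divisor bound, and $v=0$ admits $\lesssim\sqrt N$ pairs. So the contribution to our sum is also $\lesssim N^{7/8}.$

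By Poisson summation in $v,$ the rest of the sum equals
\begin{equation}\label{poi}
\sum_{|a|>a_0}\frac1{a^2}\sum_{h\in\mathbb Z^2}T(|a|,h)\,\widehat\Omega_a(h/|a|)\,,\qquad T(a,h)=\sum_{\substack{v\bmod a\\ a\mid F(v)}}e(h\cdot v/a)\,.
\end{equation}
Since $F$ is homogeneous, $T(a,h)$ is multiplicative in $a.$

Consider $h=0.$ We have $T(a,0)/a=\sum_{q\mid a}\kappa(q)$ with the multiplicative function
\[ \kappa(q)=\frac1{q^2}\sum_{\substack{t\bmod q\\ \gcd(t,q)=1}}\ \sum_{v\bmod q}e(tF(v)/q)\,. \]
Let $q=p^j$ with $j\ge1.$ If $p\nmid DD',$ the inner Gauss sum is $\chi(p)^jp^j.$ If $p$ divides just one of $D,D',$ it is a constant multiple of $\big(\frac tp\big),$ and the sum over $t$ vanishes. If $p$ divides both, then $F/p$ is an integral form with discriminant prime to $p,$ and the inner sum is $\pm p^{j+1},$ independently of $t.$ Thus
\[ \kappa(p^j)=(1-1/p)\,\chi(p)^j\ \mbox{ if }p\nmid\gcd(D,D'),\qquad\kappa(p^j)=\pm(p-1)\ \mbox{ otherwise.} \]
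In particular, $T(a,0)\lesssim a$ for $a\le N.$ Write $\kappa=\chi*\kappa_0$ as a Dirichlet convolution. At primes of the first kind, $\kappa_0(p)=-\chi(p)/p$ and $\kappa_0(p^j)=0$ for $j\ge2.$ At the others, $\kappa_0(p^j)=\kappa(p^j).$ Therefore $\sum|\kappa_0(q)|q^{-1/2}\lesssim1.$ The hyperbola method gives $\sum_{n\le Y}(1*\chi)(n)=L(1,\chi)Y+O(DD'\sqrt Y)$ for all $Y>0.$ It follows that
\[ \sum_{a\le Y}\frac{T(a,0)}a-\mathfrak S\,Y\ \lesssim\ \sqrt Y\,,\qquad
\mathfrak S=\frac{L(1,\chi)}{L(2,\chi)}\prod_{p\mid\gcd(D,D')}\Big(1+\sum_{j\ge1}\frac{\kappa(p^j)}{p^j}\Big). \]
Each factor of the product lies in $[0,2].$ By \eqref{der} and partial summation, the terms with $h=0$ in \eqref{poi} add up to $\mathfrak S\int_{|a|>a_0}\psi,$ with an error $\lesssim Na_0^{-1/2}=N^{7/8}.$

Now let $h\ne0$ and $n=F(h_2,-h_1)\ne0.$ We claim that $|T(p^j,h)|\le1$ whenever $p\nmid n.$ We can choose coordinates modulo $p^j$ in which $h\cdot v=v_1$ and the coefficient of $v_2^2$ in $F$ is $n.$ The number $Z(v_1)$ of solutions $v_2$ of $F(v_1,v_2)\equiv0$ depends only on $\gcd(v_1,p^j).$ Evaluating the Ramanujan sums, we get $T(p^j,h)=Z(0)-Z(p^{j-1}).$ For $j=1$ we have $Z(0)=1$ and $0\le Z(1)\le2.$ For $j\ge2,$ both congruences force $p\mid v_2$ and then reduce to $nv_2^2\equiv0,$ so the difference vanishes. This proves the claim.

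There are $O_\varepsilon((N|n|)^\varepsilon)$ numbers $a_1\le N$ composed of prime factors of $n,$ and for them $|T(a_1,h)|\le T(a_1,0)\lesssim a_1.$ Since $n\lesssim|h|^2,$ we obtain $\sum_{a\le Y}|T(a,h)|\lesssim Y|h|$ for $Y\le N.$ By \eqref{der}, the terms with $h\ne0$ contribute $\lesssim N/a_0$ to \eqref{poi}. Together with \eqref{int}, this gives $\langle r_kr_{k'}\rangle=c_kc_{k'}\mathfrak S+O(N^{-1/9}),$ and b) follows. \hfill$\Box$\medskip

To average the $L$-values we need two classical estimates. Burgess \cite{Bu} proved that every non-principal character $\chi$ modulo $n$ satisfies
\begin{equation}\label{burgess}
\sum_{q\le Y}\chi(q)\ll_\varepsilon Y^{1/2}n^{3/16+\varepsilon}.
\end{equation}
Weil's bound \cite[Chapter 11]{IK} gives, for odd primes $p\nmid h$ and all $j\ge1,$
\begin{equation}\label{weil}
\Big|\sum_{t\bmod p}\Big(\frac{1-4t^2}p\Big)^je(ht/p)\Big|\le2\sqrt p\,.
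\end{equation}

As in \cite{GS}, we prescribe the behavior of the forms at small primes. Fix a large integer $w,$ and put
\[ W=(w!)^w,\qquad\Pi=\prod_{p\le w}(1+1/p)\,. \]
Let $\mathcal K$ be the set of multiples $k$ of $W$ in $(K,K^2]$ for which $D$ is squarefree, and let $\mu=\sum_{k\in\mathcal K}c_k.$ For every multiple $k$ of $W$ and every prime $p\le w$ we have $\chi_k(p)=1.$ From now on $N$ is sufficiently large in terms of $w,$ and the constants in $O(1/w)$ are absolute.

\begin{Proposition}[The second moment]\label{mom}\hfill\\
We have $\mu=(1+O(1/w))\,\frac\pi W\log K,$ and the function $R=\sum_{k\in\mathcal K}r_k$ satisfies
\[ \langle R^2\rangle\le(1+O(1/w))\,\Pi\,\mu^2. \]
\end{Proposition}

{\it Proof. }If $W\mid k$ and $D$ is not squarefree, then $p^2$ divides $2k-1$ or $2k+1$ for some $p>w.$ This happens for $O(Z/(Ww)+\sqrt Z)$ numbers $k$ in $(Z,2Z].$ Since $c_k\sim\pi/k,$ the formula for $\mu$ follows. In particular, $\mu\to\infty$ as $N\to\infty.$ By Proposition \ref{corr}\,a), the diagonal terms $\langle r_k^2\rangle$ add up to $O(\mu)=o(\mu^2).$

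For the other terms fix $k\in\mathcal K,$ a number $Z\ge k$ and an interval $I\subset(Z,2Z].$ We claim that
\begin{equation}\label{avg}
\sum_{k'\in I\cap\mathcal K}\tau(\gcd(D,D'))\,L(1,\chi_k\chi_{k'})\ \le\ (1+O(1/w))\,\frac{|I|}{\varphi(W)}\sum_{d\mid D}\frac{\tau(d)}d+O(Z^{29/30})\,.
\end{equation}
Put $Y=Z^{8/5}.$ If $DD'$ is not a square, then \eqref{burgess} and $DD'\ll Z^4$ yield
\[ 0<L(1,\chi_k\chi_{k'})=\sum_{q\le Y}\frac{\chi_k(q)\chi_{k'}(q)}q+O(Z^{-1/25})\,. \]
If $DD'$ is a square, then $k'$ solves the Pell equation $4k'^2-Dt^2=1,$ which leaves $O(\log Z)$ values of $k'.$ For them the sum over $q$ is $O(\log Z).$ Up to the error allowed in \eqref{avg}, we thus get an upper bound by replacing each $L$-value with its partial sum and letting $k'$ run through all multiples of $W$ in $I.$

Write $\tau(\gcd(D,D'))$ as the number of $d\mid D$ with $d\mid D'.$ For given $d,$ the conditions $W\mid k'$ and $d\mid D'$ define $\tau(d)$ residue classes modulo $dW.$ Only numbers $q$ prime to $D$ contribute. As a function of the multiple $k'$ of $W,$
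\[ \chi_{k'}(q)=\prod_{p^j\|q,\ p>w}\Big(\frac{1-4k'^2}p\Big)^j \]
then has a squarefree period which divides $q$ and is prime to $dW.$ Its mean value $\alpha(q)$ is multiplicative. We have $\alpha(p^j)=1$ for $p\le w,$ while $|\alpha(p)|=1/p$ and $|\alpha(p^j)|\le1$ for $p>w.$ By \eqref{weil}, the Chinese remainder theorem and completion of sums \cite[Chapter 12]{IK}, the sum of $\chi_{k'}(q)$ over one residue class in $I$ is
\[ \alpha(q)\,\frac{|I|}{dW}+O_\varepsilon(q^{1/2+\varepsilon})\,. \]
Multiply by $\chi_k(q)/q,$ and sum over $q\le Y,$ over the classes and over $d.$ The errors add up to $O(Z^{9/10}).$ Since $\sum_q|\alpha(q)|/q=(1+O(1/w))\,W/\varphi(W),$ we obtain \eqref{avg}.

Now cut $(k,K^2]$ into dyadic intervals. Partial summation gives
\[ \sum_{k'\in\mathcal K,\ k'>k}\frac{\tau(\gcd(D,D'))\,L(1,\chi_k\chi_{k'})}{k'}\le(1+O(1/w))\,\frac{\log(K^2/k)}{\varphi(W)}\sum_{d\mid D}\frac{\tau(d)}d+O(K^{-1/30})\,. \]
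To sum over $k,$ note that for any interval $I\subset(Z,2Z]$ with $Z\ge K$ we have
\[ \sum_{k\in I\cap\mathcal K}\ \sum_{d\mid D}\frac{\tau(d)}d\le\sum_{d\le16Z^2}\frac{\tau(d)^2}d\Big(\frac{|I|}{dW}+1\Big)\le(1+O(1/w))\,\frac{|I|}W+O(\log^4Z)\,, \]
where $d$ is squarefree and prime to $W.$ We use partial summation again, with $\int_K^{K^2}\log(K^2/t)\,dt/t=\frac12\log^2K.$ For the sum over all ordered pairs in $\mathcal K$ we get
\[ \sum_{k\ne k'}c_kc_{k'}\,\tau(\gcd(D,D'))\,L(1,\chi_k\chi_{k'})\le(1+O(1/w))\,\frac W{\varphi(W)}\,\mu^2. \]
Finally, $1/L(2,\chi_k\chi_{k'})=(1+O(1/w))\prod_{p\le w}(1-p^{-2}),$ and this product times $W/\varphi(W)$ is $\Pi.$ The assertion follows from Proposition \ref{corr}\,b). \hfill$\Box$\medskip

{\it Completion of the proof of Theorem \ref{main}. }Define the periodic function
\[ \nu(m)=\frac1W\,\#\{(a,b)\bmod W:\ ab\equiv m\pmod W\}\ \ge\ \frac{\varphi(W)}W\,. \]
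Its Fourier coefficient at a reduced fraction with denominator $q\mid W$ is $1/q.$ So its mean square over a period is
\[ \Pi'=\sum_{q\mid W}\frac{\varphi(q)}{q^2}=\prod_{p^j\|W}\Big(1+\frac1p-\frac1{p^{j+1}}\Big)=(1+O(1/w))\,\Pi\,, \]
and $\langle\nu^2\rangle=\Pi'+o(1).$ For $k\in\mathcal K$ we have $Q_k(x,y)\equiv x(x+y)\pmod W.$ Comparing the sum over each residue class of $(x,y)$ with an integral, we get $\langle r_k\nu\rangle=c_k\Pi'+O(N^{-1/3}).$ Thus Proposition \ref{mom} gives
\[ \langle(R-\mu\nu)^2\rangle=\langle R^2\rangle-(\Pi'+o(1))\,\mu^2\ \ll\ \Pi\,\mu^2/w\,. \]
If $R(m)=0,$ then $|R(m)-\mu\nu(m)|\ge\mu\,\varphi(W)/W.$ By Mertens' theorem, $\Pi$ and $W/\varphi(W)$ are $O(\log w).$ Hence $R$ vanishes for only $O(N(\log w)^3/w)$ integers in $[N/2,N].$ Since $w$ was arbitrary, all but $o(N)$ integers in this interval have the form $Q_k(x,y)$ with $K<k\le K^2.$

The substitutions $(x,y)\mapsto(-x,-y)$ and $(x,y)\mapsto(-x-y,y)$ preserve $Q_k.$ So we can assume $y\ge0$ and $x\ge-y/2.$ Moreover, $y\le2\sqrt N/k.$ The number of such triples $(k,x,y)$ with $x<y+10^4k^6$ is
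\[ \ll\sum_{K<k\le K^2}\big(N/k^2+k^5\sqrt N\big)=o(N)\,. \]
All remaining integers in $[N/2,N]$ satisfy \eqref{M}. Therefore $M$ has density one, and b) and c) are proved. \hfill$\Box$

\end{document}
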